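\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Classifying Like an Oracle: The Optimal Competitive Rate\\ on Arbitrary Alphabets}
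\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When most values of a categorical feature are seen only a few times, no classifier can be guaranteed to approach the Bayes error. It can still hope to approach the best classifier that knows the distribution but ignores the names of the symbols. For two classes and $n$ training samples, Acharya, Jafarpour, Orlitsky and Suresh (2013) placed the optimal excess error between $n^{-1/3}$ and $n^{-1/5}$, up to logarithmic factors. We close this gap. The answer is $\Theta(n^{-1/3})$, with no logarithmic factor, and for any fixed number $M$ of classes it is $\Theta(n^{-1/(M+1)})$. A single linear-time estimator attains this upper bound on every alphabet and for every bounded loss. When $M$ grows with $n$, the optimal excess classification error vanishes if and only if $M=n^{o(1)}$. The proof builds on the mean-field analysis of permutation-invariant oracles of Han, Niles-Weed, Shen and Wu, which we localize and combine with a bound on the total curvature of the Bayes risk.
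\end{abstract}

\tableofcontents

\section{Introduction}

Many prediction tasks rest on a categorical feature with an enormous range. A tagger assigns a part of speech to a word, an advertiser predicts a click from an identifier, and a geneticist judges whether a variant is harmful. In each case a large share of the test points carry a symbol that appeared rarely, or never, in the training data.

The obvious classifier takes a majority vote among the training points with the same symbol. On an alphabet of size $k$, its error is within $O(\sqrt{k/n})$ of the Bayes error, and no method has a better worst-case guarantee \cite{DGL96}. This says nothing when $k$ is comparable to $n$, and in that regime majority vote can be badly wasteful. Suppose there are $n$ equally likely symbols, each belonging to the first of two classes with probability $0.6$. The training set as a whole shows clearly that one should always guess the first class. Majority vote nevertheless guesses the second on a constant fraction of the symbols. As in the work of Good \cite{Good53} and Robbins \cite{Rob56}, the data on other symbols tell us how to read the data on a given one.

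Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOS13} turned this observation into a criterion. They compare a classifier with an oracle that is designed with full knowledge of the distribution, but whose decisions must not change when the symbols are renamed. For two classes they constructed a classifier whose error exceeds the oracle's by $\widetilde O(n^{-1/5})$, uniformly over all distributions on all alphabets. They also showed that every classifier loses $\widetilde\Omega(n^{-1/3})$ on some distribution.\footnote{Here $\widetilde O$ and $\widetilde\Omega$ hide powers of $\log n$.} To our knowledge, this gap has not been narrowed since.

The difficulty is that the oracle averages over all ways of matching symbols to probabilities. The usual remedy is to compete with a stronger but simpler oracle, and we show below that this cannot give anything better than $n^{-1/5}$. A similar obstacle arose in distribution estimation under Kullback--Leibler (KL) loss \cite{OS15}, where Han, Niles-Weed, Shen and Wu \cite{HNSW25} recently overcame it. They compete with a \emph{weaker} oracle, which treats each symbol separately, and prove that little is lost by doing so. Their key step replaces the unknown probabilities by an additional noisy sample, whose coordinates are nearly independent under a random renaming.

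We use this idea to settle the classification problem. The optimal excess error for two classes is of order exactly $n^{-1/3}$. We also determine the rate for every fixed number of classes, and we attain it with one estimator for all bounded losses.

\subsection{Preliminaries}

Let $\cX$ be a finite or countable alphabet, let $M\ge2$, and let $P$ be a distribution on $\cX\times[M]$. For a symbol $i$, put $\theta_i=n(P(i,1),\dots,P(i,M))$. We write $|v|$ for the $\ell_1$ norm, so that $\sum_i|\theta_i|=n$, and $e_1,\dots,e_M$ for the standard basis of $\R^M$. The training data are the count vectors $N_i\in\Z_+^M$, where $N_{i,m}$ is the number of times symbol $i$ appears with class $m$.

Unless stated otherwise we use Poisson sampling, in which the $N_{i,m}\sim\Poi(\theta_{i,m})$ are independent. We denote the pmf of $N_i$ by $f_i$. We also treat two \emph{fixed-size models}. In the first, there are exactly $n$ independent draws from $P$. In the second, $P$ gives probability $1/M$ to each class and there are exactly $n/M$ draws from each class. Two equally likely classes is the setting of \cite{AJOS13}.

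A loss is described by a compact set $\cA\subset[0,1]^M$ of actions, where $a\in\cA$ costs $a_m$ if the true class is $m$. The \emph{zero-one loss} is $\cA=\{\mathbf 1-e_m:m\in[M]\}$. Other examples include unequal misclassification costs, a reject option, and lists of guesses. Define
\[
V(y)=\min_{a\in\cA}\ip{a}{y},\qquad y\in\R^M,
\]
and fix a measurable minimizer $a(y)$. A rule assigns an action $\widetilde a_i=\widetilde a_i(N)$ to every symbol. Its risk on a fresh test point is
\[
r_n(P,\widetilde a)=\frac1n\,\E\sum_i\ip{\widetilde a_i}{\theta_i}.
\]
Rules may be randomized. By linearity, this amounts to allowing values in the convex hull of $\cA$.

A rule is \emph{permutation invariant} (PI) if permuting the count vectors permutes the actions in the same way. Let $r_n^{\PI}(P)$ be the infimum of $r_n(P,\cdot)$ over PI rules, which may be tailored to $P$. The \emph{regret} of a rule is
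\[
\Reg(\widetilde a)=\sup_P\big[r_n(P,\widetilde a)-r_n^{\PI}(P)\big].
\]

Two other oracles will appear. The \emph{separable oracle} is the best rule in which $\widetilde a_i$ is a fixed function of $N_i$. The \emph{natural oracle} sees both $P$ and the data, but must give the same action to symbols with the same count vector. With
\[
S_x=\sum_i\theta_i\ind{N_i=x},\qquad g(x)=\E S_x=\sum_i\theta_if_i(x),
\]
their risks are $r_n^{\rm S}=\frac1n\sum_xV(g(x))$ and $r_n^{\rm nat}=\frac1n\E\sum_xV(S_x)$. Separable rules are PI. A PI rule gives equal actions to two symbols with equal counts, since swapping them leaves the data unchanged. Hence $r_n^{\rm nat}\le r_n^{\PI}\le r_n^{\rm S}$.

\subsection{A smoothed Good--Turing classifier}\label{sec:classifier}

Let $\Phi_x$ be the number of symbols with count vector $x$. The identity $\theta_{i,m}f_i(x)=(x_m+1)f_i(x+e_m)$ shows that the Good--Turing statistic
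\[
\widehat g(x)=\big((x_m+1)\Phi_{x+e_m}\big)_{m\in[M]}
\]
is unbiased for $g(x)$. We use it for small counts, and we use the raw counts when they are large. In between, we smooth $\Phi$ at a resolution that depends on the size of $x$.

Set $U=n^{1/(M+1)}$, $\gamma=1/(15M)$ and $q=35M$. Put
\[
u_j=2^{-j}U,\qquad \lambda_j=2^{j/(30M)},\qquad j=0,\dots,J,
\]
where $J$ is the largest integer with $u_J\ge n^\gamma$. Partition $\Z_+^M$ into the \emph{cells}
\[
B_\nu=\{x:\ \nu_m^2\le x_m<(\nu_m+1)^2\text{ for all }m\},\qquad \nu\in\Z_+^M .
\]
A cell is \emph{low} if $\|\nu\|_\infty\le u_J/2$, is at \emph{level $j$} if $u_j/2<\|\nu\|_\infty\le u_j$, and is \emph{high} if $\|\nu\|_\infty>U$. For a cell at level $j$, write $\lambda=\lambda_j$ and define
\begin{gather*}
z_m=\nu_m^2,\qquad w_m=4\lambda(\nu_m+\lambda),\qquad b_m=\max\Big\{1,\Big\lfloor\frac{\nu_m+1}{4\lambda}\Big\rfloor\Big\},\\
\cK_\nu=\{y\in\R_+^M:\ |y_m-z_m|\le w_m\text{ for all }m\}.
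\end{gather*}
Let $L_0,\dots,L_q$ be the Lagrange polynomials for the nodes $0,\dots,q$. For $t\in\{0,1\}$ and $y\in\Z$, define the kernel
\begin{equation}\label{eq:kernel}
\omega_b(t,y)=\sum_{l=1}^q\Big[L_l\Big(\frac{t+1}b\Big)-L_l\Big(\frac tb\Big)\Big]\ind{0\le y<lb}.
\end{equation}
Split the symbols into two halves by independent fair coins $h_i\in\{0,1\}$. For $h\in\{0,1\}$, $x\in B_\nu$ and $t\in\{0,e_1,\dots,e_M\}$, smooth the data of the \emph{other} half by
\[
\widehat\Phi^h_x(t)=\sum_{i:\,h_i\ne h}\ \prod_{m=1}^M\omega_{b_m}(t_m,N_{i,m}-x_m).
\]
A symbol with $N_i=x\in B_\nu$ and $h_i=h$ receives the score
\begin{equation}\label{eq:score}
\widehat y_i=\begin{cases}
\widehat g(x)&\text{if $\nu$ is low},\\[2pt]
\text{the projection onto $\cK_\nu$ of }\Big((x_m+1)\widehat\Phi_x^h(e_m)\big/\widehat\Phi_x^h(0)\Big)_{m\in[M]}&\text{if $\nu$ is at a level $j$},\\[2pt]
x&\text{if $\nu$ is high}.
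\end{cases}
\end{equation}
In the middle case we set $\widehat y_i=z$ if $\widehat\Phi^h_x(0)\le0$. Our rule is $\widehat a_i=a(\widehat y_i)$. Under zero-one loss, it guesses the class with the largest score.

The scores depend on neither the loss nor the size of the alphabet. For fixed $M$ they can be computed in expected time $O(n)$. Indeed, each $\widehat\Phi_x^h(t)$ is a combination of boundedly many counts of points in boxes, and only $O(n^{1-2\gamma})$ symbols are involved in these counts, so a range tree \cite{Ben80} suffices.

\begin{theorem}\label{thm:main}
For every $M\ge2$ there is a constant $C_M$ such that, for every alphabet, every $n\ge1$ and every compact $\cA\subset[0,1]^M$,
\[
\Reg(\widehat a)\le C_M\,n^{-1/(M+1)}.
\]
The same bound holds in both fixed-size models when the rule is applied to a suitable random subsample.
\end{theorem}

The next theorem shows that this rate cannot be improved. Call a finite set $\cA$ \emph{nontrivial} if none of its elements is coordinatewise at most all the others. For a trivial loss, a constant rule has zero regret.

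\begin{theorem}\label{thm:lower}
Fix $M\ge2$ and a nontrivial finite $\cA$, such as the zero-one loss. For all sufficiently large $n$ and all alphabet sizes $M+2\le k\le\infty$,
\[
\inf_{\widetilde a}\Reg(\widetilde a)\asymp\min\Big\{\sqrt{k/n},\ n^{-1/(M+1)}\Big\},
\]
with constants depending only on $M$ and $\cA$. This holds in all three sampling models, and also if $P$ is restricted to have equally likely classes.
\end{theorem}

For $M=2$, these theorems lower the upper bound of \cite{AJOS13} from $\widetilde O(n^{-1/5})$ to $O(n^{-1/3})$ and remove the logarithms from their lower bound. The improvement could not have come from a comparison with the natural oracle.

\begin{theorem}\label{thm:natural}
Fix $M\ge2$ and a nontrivial finite $\cA$, and let $\cX$ be infinite. There is $c>0$ such that, for large $n$, every rule satisfies
\[
\sup_P\big[r_n(P,\widetilde a)-r_n^{\rm nat}(P)\big]\ge c\,n^{-1/(2M+1)}.
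\]
\end{theorem}

The exponent in Theorem~\ref{thm:main} deteriorates as $M$ grows. Our last result determines how many classes can be handled.

\begin{theorem}\label{thm:many}
Consider the zero-one loss on an infinite alphabet. There are universal constants $C,c,n_0>0$ such that, for $n\ge n_0$,
\[
\inf_{\widetilde a}\Reg(\widetilde a)\le C\sqrt{\frac{\log M}{\log n}}\quad\text{if }M\ge2,\qquad
\inf_{\widetilde a}\Reg(\widetilde a)\ge c\min\Big\{1,\sqrt{\frac{\log M}{\log n}}\Big\}\quad\text{if }M\ge\log^2n.
\]
In particular, the optimal regret tends to zero if and only if $M=n^{o(1)}$.
\end{theorem}

\subsection{Discussion}

Against the Bayes classifier, every additional symbol makes learning harder. Against the PI oracle, Theorem~\ref{thm:lower} shows that the difficulty stops growing at $k\asymp n^{(M-1)/(M+1)}$. We mention some related work and some remaining questions.

\begin{itemize}
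\item The comparison of separable and PI rules goes back to Robbins \cite{Rob51} and Hannan and Robbins \cite{HR55}. Quantitative bounds for squared error and KL loss appear in \cite{GR09,HNW24,HNSW25,LH25}. Here the parameters are multivariate and unbounded, and the loss need not be smooth.

\item The name competitive classification is also used in \cite{ADJ12} for a different problem. There the test input is a long sequence, and the cost of not knowing the distribution is measured in additional samples.

\item Using one predictor for many losses is the theme of omniprediction \cite{GKRSW22} and U-calibration \cite{KLST23}. Our benchmark differs from theirs, since it is designed for the true distribution and also sees the training data.

\item Smoothing the Good--Turing statistic is as old as the statistic itself \cite{Good53}, and linear smoothers are central to \cite{AJOS13}. Local polynomials and cross-fitting are standard tools. We have not optimized $q$ or $C_M$, and we make no claim about practical performance.

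\item We do not determine the rate when $M\to\infty$ with $M<\log^2n$. Smooth losses should also allow rates faster than the worst case in Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Proof techniques}

On the square-root scale, Poisson noise has constant size. A cell is therefore roughly a set of count vectors that the data cannot tell apart. Consider the cells with $\|\nu\|_\infty\approx u$. There are about $u^M$ of them, and they contain at most about $n/u^2$ symbols. Following \cite{HNSW25}, we pass through the separable oracle, but we do so one cell at a time.

\subsubsection{Competing against the separable oracle}

Suppose that a cell contains $k_\nu$ symbols, and that a wrong decision there costs at most $\kappa_\nu$ per symbol. The separable rule can then be learned at a total cost of about $\kappa_\nu\sqrt{k_\nu}$. An individual $\kappa_\nu$ can be as large as $u$. However, $\kappa_\nu$ is controlled by second differences of the concave function $V$, and these telescope along lines. This gives $\sum_\nu\kappa_\nu\lesssim u^M$ for every bounded loss. In effect, only $u^{M-1}$ of the $u^M$ cells matter.

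By Cauchy--Schwarz, the cost at scale $u$ is about $\sqrt{nu^{M-1}}$. Using the raw counts at that scale costs $n/u$. The two bounds meet at $u=U$. Below $U$ the first bound decays geometrically in the level $j$, which leaves room to lose a small power of $2^j$. This is the role of $\lambda_j$, and it is why no logarithm appears.

\subsubsection{From the separable oracle to the PI oracle}

The second half of the proof establishes the following mean-field approximation.

\begin{theorem}\label{thm:meanfield}
For every $P$ and every compact $\cA\subset[0,1]^M$, we have $0\le r_n^{\rm S}(P)-r_n^{\PI}(P)\le C_Mn^{-1/(M+1)}$.
\end{theorem}

After a random renaming of the symbols, the PI oracle acts on the posterior mean of $\theta_i$ given all the counts. The separable oracle conditions on $N_i$ alone. As in \cite{HNSW25}, we replace $\theta_i$ by an independent copy of the counts. The distance between the two posterior means is then bounded by the divergence of a noisy permutation mixture from a product measure, which is small by the method of \cite{HNW24}.

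Applied to all symbols at once, this argument would charge for all $u^M$ cells and would only reach the exponent $1/(M+2)$. We apply it to the symbols near a single cell instead, so that the result can be weighted by $\kappa_\nu$. Discarding the other symbols is legitimate because we measure each action by its excess over the best action for that symbol, which is nonnegative.

\section{Regret analysis: Proof of Theorems~\ref{thm:main} and~\ref{thm:meanfield}}\label{sec:outline}

In this section and the next two we work under Poisson sampling. The fixed-size models are treated in Appendix~\ref{app:fixed}. The letter $C$ denotes constants depending only on $M$. Since $\lambda_j\le n^{1/(90M)}$ and $u_j\ge n^{1/(15M)}$, we may assume that $n$ is large enough that
\begin{equation}\label{eq:large}
\lambda_j+1\le u_j/4\qquad\text{for all }j\le J.
\end{equation}
When a level $j$ is fixed, we write $u=u_j$ and $\lambda=\lambda_j$. Square roots of vectors are taken coordinatewise.

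\subsection{A local benchmark}

The function $V$ is concave, positively homogeneous, and $1$-Lipschitz in $\ell_1$. Define the excess loss $\ell(a,\theta)=\ip a\theta-V(\theta)$. For $\theta\in\R_+^M$ it lies in $[0,|\theta|]$. Since $\ip{a(y)-a(\theta)}{y}\le0$, we also have
\begin{equation}\label{eq:plugin}
\ell(a(y),\theta)\le\ip{a(y)-a(\theta)}{\theta-y}\le|\theta-y|.
\end{equation}
Put $\cL(\widetilde a)=\E\sum_i\ell(\widetilde a_i,\theta_i)$. This differs from $n\,r_n(P,\widetilde a)$ by a term that does not depend on the rule.

For each cell, define the set of \emph{nearby} symbols by
\[
I_\nu=\begin{cases}\cX&\text{if $\nu$ is low},\\
\{i:\|\sqrt{\theta_i}-\nu\|_\infty\le\lambda_j+1\}&\text{if $\nu$ is at level $j$},\\
\emptyset&\text{if $\nu$ is high}.\end{cases}
\]
In the middle case, write $k_\nu=\#I_\nu$. For $i\in I_\nu$ we then have $|\theta_{i,m}-z_m|\le(\lambda+1)(2\nu_m+\lambda+1)\le w_m$, so $\theta_i\in\cK_\nu$. Also $B_\nu\subset\cK_\nu$. Our benchmark is
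\[
\cL^\star=\sum_\nu\cL_\nu,\qquad
\cL_\nu=\sum_{x\in B_\nu}\min_{a\in\cA}\sum_{i\in I_\nu}f_i(x)\,\ell(a,\theta_i).
\]
It comes with a separable rule $a^\circ_i=a(y^\circ(N_i))$. On low cells $y^\circ(x)=g(x)$, and on high cells $y^\circ(x)=x$. On the remaining cells,
\[
y^\circ(x)=\frac{\sum_{i\in I_\nu}f_i(x)\theta_i}{\sum_{i\in I_\nu}f_i(x)}\in\cK_\nu,
\]
with $y^\circ(x)=z$ if the denominator vanishes. The action $a(y^\circ(x))$ attains the minimum in the definition of $\cL_\nu$.

\begin{proposition}\label{prop:upper}
Both $\cL(\widehat a)$ and $\cL(a^\circ)$ are at most $\cL^\star+Cn/U$.
\end{proposition}

\begin{proposition}\label{prop:oracle}
Every PI rule $\widetilde a$ satisfies $\cL(\widetilde a)\ge\cL^\star-Cn/U$.
\end{proposition}

Subtracting and dividing by $n$ gives Theorem~\ref{thm:main} under Poisson sampling, as well as Theorem~\ref{thm:meanfield}. The propositions are proved in Sections~\ref{sec:part1} and~\ref{sec:part2}.

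\subsection{Auxiliary results}

For a cell at level $j$, define
\[
\|v\|_\nu=\sum_m\frac{|v_m|}{w_m},\qquad
\kappa_\nu=\max_m\ w_m\sup_{y,y'\in\cK_\nu}|a_m(y)-a_m(y')|.
\]
Then
\begin{equation}\label{eq:dual}
|\ip{a(y)-a(y')}{v}|\le\kappa_\nu\|v\|_\nu\qquad\text{for all }y,y'\in\cK_\nu,\ v\in\R^M.
\end{equation}
The first lemma contains the bound on the total curvature.

\begin{lemma}\label{lem:curv}
With sums taken over the cells at level $j$,
\[
\kappa_\nu\le8\lambda u,\qquad \sum_\nu\kappa_\nu\le C\lambda^2u^M,\qquad \sum_\nu k_\nu\le C\lambda^M\frac n{u^2}.
\]
Consequently,
\begin{equation}\label{eq:budget}
\lambda^M\sum_\nu\kappa_\nu k_\nu^{3/5}+\lambda^{M+1-q}\,\frac nu\le C\,2^{-j/10}\,\frac nU .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $w_m\le8\lambda u$. For the third, \eqref{eq:large} shows that a symbol in some $I_\nu$ has $|\theta_i|\ge u^2/16$. There are at most $16n/u^2$ such symbols, and each belongs to at most $(2\lambda+3)^M$ of the sets.

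For the second bound, put $r_m=2Mw_m$ and
\[
\delta_m(\nu)=2V(z)-V(z+r_me_m)-V(z-r_me_m).
\]
The function $\varphi(y)=\ip{a(z)}{y}-V(y)$ is convex and nonnegative on $\R^M$, and $\delta_m(\nu)=\varphi(z+r_me_m)+\varphi(z-r_me_m)$. The box $\{y:|y_m-z_m|\le2w_m\text{ for all }m\}$ lies in the convex hull of the points $z\pm r_me_m$. Hence $\varphi\le\delta:=\sum_m\delta_m(\nu)$ on this box. For $y\in\cK_\nu$,
\[
\delta\ge\varphi(y\pm w_me_m)\ge\ip{a(z)-a(y)}{y\pm w_me_m}=\varphi(y)\pm w_m\big(a_m(z)-a_m(y)\big).
\]
Thus $w_m|a_m(y)-a_m(z)|\le\delta$, and $\kappa_\nu\le2\sum_m\delta_m(\nu)$.

Now fix $m$ and all coordinates of $\nu$ other than $\nu_m$. Along the corresponding line, $-V$ is convex with slopes in $[-1,0]$. Its second derivative is therefore a measure $\mu$ of mass at most one, and
\[
\delta_m(\nu)=\int\big(r_m-|s-\nu_m^2|\big)_+\,\mu(ds).
\]
The integrand is at most $C\lambda u$. If it is positive, then either $\nu_m\le\lambda$, or
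\[
\nu_m|\sqrt{s_+}-\nu_m|\le|s-\nu_m^2|<16M\lambda\nu_m .
\]
For each $s$ this leaves at most $C\lambda$ values of $\nu_m$. The sum of $\delta_m(\nu)$ along the line is thus at most $C\lambda^2u$. There are at most $(u+1)^{M-1}$ lines, which proves the second bound.

Finally, H\"older's inequality and $n=U^{M+1}$ give
\[
\sum_\nu\kappa_\nu k_\nu^{3/5}\le\Big(\sum_\nu\kappa_\nu^{5/2}\Big)^{2/5}\Big(\sum_\nu k_\nu\Big)^{3/5}
\le C\lambda^{(3M+7)/5}u^{(2M-3)/5}n^{3/5}\le C\lambda^{2M}2^{-j/5}\frac nU .
\]
Since $\lambda^{3M}=2^{j/10}$, this bounds the first term of \eqref{eq:budget}. The second term equals $\lambda^{1-4M}n/U$, which is at most $2^{-j/10}n/U$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\Delta_i=\|\sqrt{N_i}-\sqrt{\theta_i}\|_\infty$. For every $p\ge0$ and $u>0$,
\[
\sum_i\E\big[(1+\Delta_i)^p\,\ind{|N_i|\ge u^2/4}\big]\le C_{p,M}\,\frac n{u^2}.
\]
\end{lemma}

\begin{proof}
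The Chernoff bound and the inequality $x\log(x/\theta)-x+\theta\ge(\sqrt x-\sqrt\theta)^2$ give $\P(\Delta_i\ge t)\le2Me^{-t^2}$. Bound the indicator by $4|N_i|/u^2$ and use the identity $\E[N_{i,m}F(N_i)]=\theta_{i,m}\E F(N_i+e_m)$. Adding $e_m$ changes $\Delta_i$ by at most one. The $i$th term is therefore at most $4u^{-2}|\theta_i|\,\E(2+\Delta_i)^p$.
\end{proof}

Small counts are handled as in \cite{AJOS13}, by a variance calculation.

\begin{lemma}\label{lem:GT}
For all $x$ and $m$, both $S_{x,m}$ and $\widehat g_m(x)$ have mean $g_m(x)$ and variance at most $(x_m+1)n$. Consequently, summing over $x$ in low cells,
\[
\sum_x\big(\E|S_x-g(x)|+\E|\widehat g(x)-g(x)|\big)\le Cn/U.
\]
\end{lemma}

\begin{proof}
By independence,
\begin{align*}
\Var S_{x,m}&\le\sum_i\theta_{i,m}^2f_i(x)=(x_m+1)g_m(x+e_m),\\
\Var\widehat g_m(x)&\le(x_m+1)^2\,\E\Phi_{x+e_m}=(x_m+1)g_m(x).
\end{align*}
Every value of $g_m$ is at most $n$. In a low cell, $x_m+1\le(n^\gamma+1)^2$ for all $m$. The sum is thus at most $Cn^{(2M+1)\gamma+1/2}\le Cn^{2/3}\le Cn/U$.
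\end{proof}

\section{Learning the separable rule: Proof of Proposition~\ref{prop:upper}}\label{sec:part1}

We split $\cL$ according to the cell containing $N_i$ and according to whether $i$ is nearby.

\subsection{Low cells, high cells and distant symbols}

\paragraph{Low cells.}
Here $a^\circ$ contributes exactly $\cL_\nu$. For $\widehat a$, inequality \eqref{eq:plugin} and the concavity of $V$ give
\[
\E\ip{a(\widehat g(x))}{S_x}\le\E V(S_x)+\E|\widehat g(x)-S_x|\le V(g(x))+\E|\widehat g(x)-S_x|.
\]
By Lemma~\ref{lem:GT}, the low cells contribute at most the sum of their $\cL_\nu$, plus $Cn/U$.

\paragraph{High cells.}
Here $|N_i|>U^2$ and both rules play $a(N_i)$. By \eqref{eq:plugin} and Cauchy--Schwarz, the contribution is at most
\[
\frac1U\sum_i\E\big[|N_i-\theta_i|\sqrt{|N_i|}\big]\le\frac1U\sum_i\sqrt{M|\theta_i|}\sqrt{|\theta_i|}=\sqrt M\,\frac nU .
\]

\paragraph{Distant symbols.}
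Suppose that $N_i\in B_\nu$, that $\nu$ is at level $j$, and that $i\notin I_\nu$. Then $\Delta_i>\lambda$ and $|N_i|\ge u^2/4$. Both rules play $a(y)$ for some $y\in\cK_\nu$, and
\[
\ell(a(y),\theta_i)\le|y-N_i|+|N_i-\theta_i|\le C\lambda u+C\Delta_i(u+\Delta_i)\le Cu\,\lambda^{-q}\Delta_i^{q+2}.
\]
By Lemma~\ref{lem:tail}, these terms total at most $C\lambda^{-q}n/u$ in expectation. By \eqref{eq:budget}, their sum over all levels is at most $Cn/U$.

\medskip
Only the nearby symbols at levels $0,\dots,J$ remain. For $a^\circ$ they contribute exactly $\cL_\nu$, which proves the claim for $a^\circ$. For $\widehat a$ we need to analyze the smoother.

\subsection{The smoothing kernel}

Fix a cell $\nu$ at level $j$ and a point $x\in B_\nu$. For $i\in I_\nu$, let
\[
v_i=\Big(1,\frac{\theta_{i,1}-z_1}{w_1},\dots,\frac{\theta_{i,M}-z_M}{w_M}\Big)\in[-1,1]^{1+M},
\]
with coordinates indexed from $0$ to $M$. In each coordinate $m$, define
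\[
\psi^0_m(y)=\omega_{b_m}(0,y-x_m),\qquad
\psi^1_m(y)=\frac{(x_m+1)\,\omega_{b_m}(1,y-x_m)-z_m\,\omega_{b_m}(0,y-x_m)}{w_m}.
\]
Let $\Psi_x:\Z_+^M\to\R^{1+M}$ have zeroth coordinate $\prod_m\psi_m^0(y_m)$ and $m$th coordinate $\psi^1_m(y_m)\prod_{m'\ne m}\psi^0_{m'}(y_{m'})$.

\begin{lemma}\label{lem:kernel}
The following hold.
\begin{enumerate}
\item[(a)] $|\Psi_x(y)|\le C\lambda^M/\#B_\nu$ for all $y$.
\item[(b)] $\Psi_x(y)=0$ unless $\nu_m\le\sqrt{y_m}\le\nu_m+q+1$ for all $m$.
\item[(c)] For $i\in I_\nu$, we have $f_i(x)\le C/\#B_\nu$ and $|\E\Psi_x(N_i)-f_i(x)v_i|\le C\lambda^{-q}/\#B_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in one coordinate, drop its index, and put $\sigma=\nu+1$. Then
\[
\frac{\sigma}{8\lambda}\le b\le\sigma,\qquad w\ge4\lambda\sigma,\qquad x+1\le\sigma^2,\qquad 0<x+1-z\le w.
\]
On $[0,2]$ the first two derivatives of each $L_l$ are bounded. So \eqref{eq:kernel} gives $|\omega_b(0,\cdot)|\le C/b$ and $|\omega_b(1,\cdot)-\omega_b(0,\cdot)|\le C/b^2$. We can write
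\begin{equation}\label{eq:psi1}
\psi^1(x+y)=\frac{x+1}{w}\big(\omega_b(1,y)-\omega_b(0,y)\big)+\frac{x+1-z}{w}\,\omega_b(0,y).
\end{equation}
It follows that $|\psi^0|,|\psi^1|\le C\lambda/\sigma$. Both functions vanish outside $[x,x+qb)$, and $x+qb\le(\sigma+q)^2$. Since $\#B_\nu\asymp\prod_m(\nu_m+1)$, this proves (a) and (b).

For (c), let $f$ be the pmf of $Y\sim\Poi(\theta)$, where $|\sqrt\theta-\nu|\le\lambda+1$. Let $D$ denote the forward difference, and put $F(s)=\sum_{0\le y<s}f(x+y)$. Newton's formula gives $F=F_0+R$ on $\Z_+$, where $F_0$ is a polynomial of degree at most $q$ and
\[
|R(s)|\le\binom{s}{q+1}\|D^qf\|_\infty .
\]
In particular $R$ vanishes on $\{0,\dots,q\}$. By \eqref{eq:kernel}, $\E\,\omega_b(t,Y-x)$ is the increment from $t$ to $t+1$ of the polynomial that interpolates $F$ at $0,b,\dots,qb$. Interpolation reproduces $F_0$, so for $t\in\{0,1\}$,
\[
\varepsilon_t:=\E\,\omega_b(t,Y-x)-f(x+t)=\sum_{l=1}^q\Big[L_l\Big(\frac{t+1}b\Big)-L_l\Big(\frac tb\Big)\Big]R(lb).
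\]
If $b=1$, both errors vanish. If $b>1$, then $\sigma\ge8\lambda$, so $b\le\sigma/(4\lambda)$ and $\sqrt\theta\ge\sigma/2$. Fourier inversion then gives
\[
\|D^qf\|_\infty\le\frac1{2\pi}\int_{-\pi}^\pi|s|^qe^{-\theta(1-\cos s)}\,ds\le C\sigma^{-q-1}.
\]
In either case,
\[
|\varepsilon_0|\le C\lambda^{-q}/\sigma,\qquad|\varepsilon_1-\varepsilon_0|\le C\lambda^{1-q}/\sigma^2 .
\]
Using \eqref{eq:psi1} and $(x+1)f(x+1)=\theta f(x)$, we obtain
\[
\big|\E\psi^0(Y)-f(x)\big|+\Big|\E\psi^1(Y)-f(x)\frac{\theta-z}w\Big|\le\frac{C\lambda^{-q}}\sigma .
\]
Moreover $f(x)\le(x+1)^{-1/2}\le C/\sigma$ and $|\theta-z|\le w$. Multiplying over the independent coordinates proves (c).
\end{proof}

\subsection{Nearby symbols}

For $h\in\{0,1\}$ and $x\in B_\nu$, put
\[
G^h(x)=\sum_{i\in I_\nu:\,h_i=h}f_i(x)v_i,\qquad \widehat G^h(x)=\sum_{i:\,h_i\ne h}\Psi_x(N_i).
\]

\paragraph{Step I: from the loss to an estimation error.}
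Fix $h$ and $x$ and omit them from the notation. Let $\widehat y$ be the score \eqref{eq:score} given to a symbol in half $h$ with count vector $x$. If $\widehat G_0>0$, it is the projection onto $\cK_\nu$ of $(z_m+w_m\widehat G_m/\widehat G_0)_m$. If $G_0>0$, put $y=(z_m+w_mG_m/G_0)_m$. This is a weighted average of nearby $\theta_i$, so it lies in $\cK_\nu$. We claim that
\begin{equation}\label{eq:clip}
G_0\|\widehat y-y\|_\nu\le2M|\widehat G-G| .
\end{equation}
If $\widehat G_0\le0$, then $\widehat y=z$, and the left side is at most $MG_0\le M|\widehat G_0-G_0|$. Otherwise, let $\beta_m$ be the projection of $\widehat G_m/\widehat G_0$ onto $[-1,1]$. Since $|G_m|\le G_0$,
\[
|\widehat G_0\beta_m-\widehat G_m|=(|\widehat G_m|-\widehat G_0)_+\le|\widehat G_m-G_m|+|\widehat G_0-G_0|.
\]
Hence $|G_0\beta_m-G_m|\le2|\widehat G_m-G_m|+2|\widehat G_0-G_0|$. We have $\widehat y_m=(z_m+w_m\beta_m)_+$, and taking the positive part does not increase the distance to $y_m\ge0$. Summing over $m$ proves \eqref{eq:clip}.

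By \eqref{eq:plugin}, \eqref{eq:dual} and \eqref{eq:clip}, with sums over the nearby symbols in half $h$,
\[
\sum_if_i(x)\ell(a(\widehat y),\theta_i)-\min_a\sum_if_i(x)\ell(a,\theta_i)=G_0\,\ell(a(\widehat y),y)\le2M\kappa_\nu|\widehat G-G|.
\]
If $G_0=0$, the left side is zero and the bound is trivial. Given the coins, $\widehat y$ is independent of the counts in half $h$. Also, the sum of the minima for the two halves is at most the minimum for their union. Therefore
\begin{equation}\label{eq:near}
\E\sum_{i\in I_\nu}\ell(\widehat a_i,\theta_i)\ind{N_i\in B_\nu}\le\cL_\nu+2M\kappa_\nu\sum_{h}\sum_{x\in B_\nu}\E|\widehat G^h(x)-G^h(x)|.
\end{equation}

\paragraph{Step II: bounding the estimation error.}
Write
\[
\widehat G^h(x)-G^h(x)=\sum_{i\in I_\nu}\Big[\ind{h_i\ne h}\Psi_x(N_i)-\ind{h_i=h}f_i(x)v_i\Big]+\sum_{i\notin I_\nu}\ind{h_i\ne h}\Psi_x(N_i).
\]
The terms of the first sum are independent. By Lemma~\ref{lem:kernel}, they have norm at most $C\lambda^M/\#B_\nu$, and their means have norm at most $C\lambda^{-q}/\#B_\nu$. Using parts (a) and (b) of the lemma for the second sum, we get
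\begin{equation}\label{eq:esterr}
\sum_{x\in B_\nu}\E|\widehat G^h(x)-G^h(x)|\le C\big(\lambda^M\sqrt{k_\nu}+\lambda^{-q}k_\nu+\lambda^Mp_\nu\big),
\end{equation}
where
\[
p_\nu=\sum_{i\notin I_\nu}\P\big(\nu_m\le\sqrt{N_{i,m}}\le\nu_m+q+1\text{ for all }m\big).
\]
On the event in $p_\nu$ we have $|N_i|\ge u^2/4$ and $\Delta_i>\lambda-q$, so that $\lambda\le q(1+\Delta_i)$. A given value of $N_i$ lies in this event for at most $(q+2)^M$ cells. Lemma~\ref{lem:tail} thus gives $\sum_\nu p_\nu\le C\lambda^{-q}n/u^2$, where the sum is over level $j$.

Now insert \eqref{eq:esterr} into \eqref{eq:near} and sum over level $j$. By Lemma~\ref{lem:curv} and $\sqrt{k_\nu}\le k_\nu^{3/5}$, the total excess over the $\cL_\nu$ is at most
\[
C\lambda^M\sum_\nu\kappa_\nu k_\nu^{3/5}+C\lambda^{M+1-q}\,\frac nu\le C\,2^{-j/10}\,\frac nU .
\]
Summing over $j$ completes the proof. \qed

\section{Bounding the PI oracle: Proof of Proposition~\ref{prop:oracle}}\label{sec:part2}

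\subsection{An inequality for permutation mixtures}

The permanent identity and the complex Gaussian bound in the next proof are due to Han and Niles-Weed \cite{HNW24}. Related bounds that depend on the number of components appear in \cite{HNSW25,LH25}. We include the short proof of the version we need.

\begin{lemma}\label{lem:perm}
Let $P_1,\dots,P_k$ be pmfs on a countable set, with average $\bar P$, and let $S=\sum_x\max_iP_i(x)$. Let $\P$ be the average of $\bigotimes_iP_{\pi(i)}$ over all permutations $\pi$ of $[k]$, and let $\Q=\bar P^{\otimes k}$. Then
\[
\KL(\P\|\Q)\le1+S\log(k+1).
\]
\end{lemma}

\begin{proof}
Let $A_{il}=\frac1k\sum_xP_i(x)P_l(x)/\bar P(x)$, with the sum over the support of $\bar P$. This matrix is positive semidefinite and doubly stochastic, so its eigenvalues $\mu_1,\dots,\mu_k$ lie in $[0,1]$. Its trace is at most $S$. Expanding the square of the likelihood ratio gives
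\[
1+\chi^2(\P\|\Q)=\frac{k^k}{k!}\per A.
\]
Let $\zeta$ be a circular complex Gaussian vector with covariance $A$. By Wick's formula and the AM--GM inequality,
\[
\per A=\E\prod_i|\zeta_i|^2\le k^{-k}\,\E\|\zeta\|_2^{2k}=\frac{k!}{k^k}\,H_k(\mu),
\]
where $H_k$ is the complete homogeneous symmetric polynomial of degree $k$. The last step holds because $\|\zeta\|_2^2$ is distributed as $\sum_i\mu_iE_i$ with independent standard exponentials $E_i$. For $s=k/(k+1)$,
\[
s^kH_k(\mu)\le\prod_i(1-s\mu_i)^{-1}\le(1-s)^{-\sum_i\mu_i}\le(k+1)^S,
\]
by the convexity of $\mu\mapsto-\log(1-s\mu)$. Finally, $s^{-k}\le e$ and $\KL\le\log(1+\chi^2)$.
\end{proof}

\subsection{The main inequality}

Fix a cell $\nu$ at level $j$ with $k=k_\nu\ge1$, and identify $I_\nu$ with $[k]$. Let $(\vartheta_1,\dots,\vartheta_k)$ be a uniformly random permutation of $(\theta_1,\dots,\theta_k)$. Given $\vartheta$, let $X_1,\dots,X_k$ be independent vectors with independent coordinates $X_{i,m}\sim\Poi(\vartheta_{i,m})$. The posterior means
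\[
Y_i=\E[\vartheta_i\mid X_1,\dots,X_k],\qquad\bar Y_i=\E[\vartheta_i\mid X_i]
\]
both lie in the convex set $\cK_\nu$.

\begin{lemma}\label{lem:main}
We have $\sum_{i=1}^k\E\|Y_i-\bar Y_i\|_\nu\le C\lambda^Mk^{3/5}$.
\end{lemma}

\begin{proof}
The proof has three steps.

\paragraph{Step I: a second sample.}
Let $X'$ be a conditionally independent copy of $X$ given $\vartheta$. The sum $X+X'$ is the interpolating variable of \cite{HNSW25}. Let $\P$ be the law of $(X,X')$. Let $\Q$ be its law when the $\vartheta_i$ are instead drawn independently and uniformly from $\theta_1,\dots,\theta_k$. The law of a single triple $(\vartheta_i,X_i,X_i')$ is the same in both models. In particular, $\bar Y_i$ is the same function of $X_i$ in both.

Fix $m$. Let $\epsilon_i(X)$ be the sign of $Y_{i,m}-\bar Y_{i,m}$, defined arbitrarily off the support of $\P$, and put
\[
T=\sum_i\epsilon_i(X)\,\frac{X'_{i,m}-\bar Y_{i,m}}{w_m}.
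\]
Since $\E_\P[X_i'\mid X]=Y_i$, we have
\[
\E_\P T=\sum_i\E\,\frac{|Y_{i,m}-\bar Y_{i,m}|}{w_m}\le2k .
\]
The point of the second sample is that $T$ is a function of the noisy variables $(X,X')$ alone.

\paragraph{Step II: a change of measure.}
Under $\Q$ and given $X$, the terms of $T$ are independent. Let $|s|\le1$. Since $\vartheta_{i,m}\le(\nu_m+\lambda+1)^2\le w_m^2/4$,
\[
\E\big[e^{s(X'_{i,m}-\vartheta_{i,m})/w_m}\mid\vartheta,X\big]=\exp\big(\vartheta_{i,m}(e^{s/w_m}-1-s/w_m)\big)\le e^{s^2/4}.
\]
In the independent model, given $X$, the variable $(\vartheta_{i,m}-\bar Y_{i,m})/w_m$ is centered and ranges over an interval of length at most two. By Hoeffding's lemma, its moment generating function is at most $e^{s^2/2}$. Hence $\E_\Q e^{sT}\le e^{ks^2}$. The Donsker--Varadhan inequality gives
\[
\E_\P T\le\frac{\KL(\P\|\Q)}s+ks\qquad\text{for }0<s\le1.
\]
If $\KL(\P\|\Q)\le k$, we optimize over $s$. Otherwise we use $\E_\P T\le2k$. In both cases,
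\begin{equation}\label{eq:DV}
\E_\P T\le2\sqrt{k\,\KL(\P\|\Q)} .
\end{equation}

\paragraph{Step III: approximate independence.}
Apply Lemma~\ref{lem:perm} with $P_i=f_i\otimes f_i$. To bound $S$, consider a single Poisson coordinate whose mean ranges over $[\alpha^2,\beta^2]$, where $0\le\beta-\alpha\le2\lambda+2$. For $x$ outside this interval, the probability of $x$ is largest at the nearer endpoint. For $x$ inside, it is at most $(x+1)^{-1/2}$. The sum over $x$ of the largest probability is thus at most $3+2(\beta-\alpha)\le C\lambda$.

There are $2M$ coordinates, so $S\le C\lambda^{2M}$ and $\KL(\P\|\Q)\le C\lambda^{2M}\log(k+1)$. Insert this into \eqref{eq:DV}, use $\sqrt{k\log(k+1)}\le Ck^{3/5}$, and sum over $m$.
\end{proof}

\subsection{Summing over the cells}

Let $\widetilde a$ be a PI rule. Since $\ell\ge0$,
\[
\cL(\widetilde a)\ge\sum_\nu\widetilde\cL_\nu,\qquad
\widetilde\cL_\nu:=\E\sum_{i\in I_\nu}\ell(\widetilde a_i,\theta_i)\ind{N_i\in B_\nu}.
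\]
If $I_\nu$ is empty, then $\widetilde\cL_\nu=\cL_\nu=0$. This covers the high cells.

In a low cell, all symbols with count vector $x$ receive the same action. Therefore
\[
\E\sum_i\ip{\widetilde a_i}{\theta_i}\ind{N_i=x}\ge\E V(S_x)\ge V(g(x))-\E|S_x-g(x)|.
\]
By Lemma~\ref{lem:GT}, the sum of $\cL_\nu-\widetilde\cL_\nu$ over the low cells is at most $Cn/U$.

Now let $\nu$ be at level $j$. Because $\widetilde a$ is PI, the value of $\widetilde\cL_\nu$ does not change if the vectors $\theta_i$, $i\in I_\nu$, are permuted among themselves. We may therefore evaluate it in the model of Lemma~\ref{lem:main}. The counts of the symbols outside $I_\nu$ are independent of $(\vartheta,X)$. Conditioning on all counts and using $\ip{\widetilde a_i}{Y_i}\ge V(Y_i)$ gives
\[
\widetilde\cL_\nu\ge\sum_i\E\big[(V(Y_i)-V(\vartheta_i))\ind{X_i\in B_\nu}\big].
\]
On the other hand, Bayes' rule and the homogeneity of $V$ give
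\[
\cL_\nu=\sum_i\E\big[(V(\bar Y_i)-V(\vartheta_i))\ind{X_i\in B_\nu}\big].
\]
We have $V(\bar Y_i)-V(Y_i)\le\ip{a(Y_i)}{\bar Y_i-Y_i}$. Since $\E[Y_i\mid X_i]=\bar Y_i$, we may subtract the fixed vector $a(z)$ from $a(Y_i)$ without changing the expectation. By \eqref{eq:dual} and Lemma~\ref{lem:main},
\[
\cL_\nu-\widetilde\cL_\nu\le\sum_i\E\big[\ip{a(Y_i)-a(z)}{\bar Y_i-Y_i}\ind{X_i\in B_\nu}\big]\le C\lambda^M\kappa_\nu k_\nu^{3/5}.
\]
By \eqref{eq:budget}, the sum over level $j$ is at most $C2^{-j/10}n/U$. Summing over $j$ completes the proof. \qed

\section{Lower bounds and many classes}

The lower bounds share one mechanism, in the spirit of the constructions in \cite{AJOS13,OS15}. Each symbol is placed slightly to one side of a decision boundary. Its counts identify it among the symbols, but do not reveal the side. An oracle that knows the list of vectors $\theta_i$ can look the side up.

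\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lowerproof}

For the upper bound, \eqref{eq:plugin} shows that the rule $a(N_i)$ has $\cL\le\sum_{i,m}\sqrt{\theta_{i,m}}\le\sqrt{Mkn}$ in all three models. Combine this with Theorem~\ref{thm:main}.

For the lower bound, constants may depend on $M$ and $\cA$. The data of any of the three models can be simulated from a Poisson sample of mean $2n$. They can in turn simulate a Poisson sample of mean $n/2$. Both simulations subsample at random, commute with renaming, and fail with probability $e^{-\Omega(n)}$. So it suffices to give the learner a Poisson sample of mean $2n$ and the oracle one of mean $n/2$. We keep the normalization $\theta_i=nP(i,\cdot)$ in the definition of $\cL$.

\paragraph{The construction.}
Since $\cA$ is nontrivial, the piecewise linear function $V$ is not linear on the open orthant. Choose a point $\theta^\circ$ of the open orthant, with $|\theta^\circ|=1$, in the relative interior of a facet shared by two of its regions of linearity. Then there are $a,a'\in\cA$ and $\eta>0$ such that $d=a-a'$ is nonzero, $\ip d{\theta^\circ}=0$, and
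\[
V=\min\{\ip a\cdot,\ip{a'}\cdot\}
\]
on the Euclidean ball of radius $2\eta$ around $\theta^\circ$. Shrink $\eta$ so that all coordinates lie in $[\eta,2]$ on this ball. For the zero-one loss one can take $\theta^\circ\propto(2,2,1,\dots,1)$.

Let $K$ be an even integer, and put $T=n/(4MK)$ and $\tau=c_0\sqrt T$ for a small constant $c_0$. Our choices of $K$ will make $T$ at least a positive power of $n$. Take points $y_1,\dots,y_K\in d^\perp$ within distance $\eta T$ of $T\theta^\circ$. For signs $s_1,\dots,s_K$ with $s_{2l}=-s_{2l-1}$, put
\[
\theta_i=y_i+s_i\tau d,\qquad i\in[K].
\]
For each class $m$, add one \emph{pure} symbol with vector $(n/M-\sum_iy_{i,m})e_m$. The coefficient is at least $n/(2M)$. This defines a distribution on $K+M$ symbols with equally likely classes.

\paragraph{Every rule loses.}
For every action $b$,
\begin{equation}\label{eq:twopoint}
\ell(b,y_i+\tau d)+\ell(b,y_i-\tau d)\ge2V(y_i)-V(y_i+\tau d)-V(y_i-\tau d)=\tau\|d\|_2^2 .
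\end{equation}
Flipping one pair of signs changes the law of the learner's data by a KL divergence of at most $C\tau^2/T$. For small $c_0$, Pinsker's inequality bounds the total variation distance by $1/2$. Average over independent uniform signs $s_1,s_3,\dots$ and apply \eqref{eq:twopoint} to each symbol, as in Assouad's lemma. It follows that every rule satisfies
\begin{equation}\label{eq:assouad}
\cL(\widetilde a)\ge K\tau\|d\|_2^2/4
\end{equation}
for some choice of signs. This holds wherever the points $y_i$ are placed.

\paragraph{The oracle does not.}
Let $\Lambda$ be a large constant. The ball of radius $\eta T$ in $d^\perp$ contains at least $c_1T^{(M-1)/2}$ points at mutual distances at least $\Lambda\sqrt T$. If $K\le c_2n^{(M-1)/(M+1)}$, we can take the $y_i$ to be distinct points of this packing. Choose $K$ to be the largest even integer satisfying this inequality and $K\le k-M$.

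Consider the following separable rule. If $x$ lies on a coordinate axis, play $a(x)$. Otherwise, find the point $y_i$ nearest to $2x$ and play whichever of $a,a'$ is optimal for $\theta_i$.

For $i\in[K]$ we have $\E\|2N_i-y_i\|_2^2\le CT$. So for large $\Lambda$, the nearest point is $y_i$ except with probability $1/32$. A wrong choice between $a$ and $a'$ costs $\tau\|d\|_2^2$. The symbol lands on an axis with probability at most $Me^{-\eta T/2}$, at a cost of at most $2MT$. A pure symbol costs nothing unless it is unseen. For large $n$, this rule therefore satisfies
\[
\cL\le K\tau\|d\|_2^2/32+CKTe^{-\eta T/2}+ne^{-n/(4M)}\le K\tau\|d\|_2^2/8
\]
for every choice of signs. Comparing with \eqref{eq:assouad}, the regret is at least a constant times $K\tau/n\asymp\sqrt{K/n}$, which is the claimed order. \qed

\subsection{Proof of Theorem~\ref{thm:natural}}

Use the same construction, but let each point of the packing serve as $y_i$ for up to $c_3T^{M/2}$ symbols. This permits $K\asymp T^{M-1/2}$, that is, $K\asymp n^{(2M-1)/(2M+1)}$. The bound \eqref{eq:assouad} still holds.

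Under Poisson sampling with mean $n$, call $i\in[K]$ \emph{isolated} if $\|N_i-y_i\|_2<\Lambda\sqrt T/2$ and no other symbol placed at $y_i$ has the same count vector. Every value of $f_i$ is at most $(\eta T)^{-M/2}$. So for large $\Lambda$ and small $c_3$, each symbol is isolated except with probability $1/16$.

Isolated symbols have distinct count vectors. The natural oracle may therefore play $a(x)$ on the axes, play the optimal one of $a,a'$ at the count vector of each isolated symbol off the axes, and play $a$ elsewhere. As before, this gives $\cL\le K\tau\|d\|_2^2/8$ for large $n$. The difference of the risks is at least a constant times $\sqrt{K/n}\asymp n^{-1/(2M+1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:many}}

\paragraph{Upper bound.}
Let $s=\lfloor\log n/(4\log(M+1))\rfloor$. If $s=0$, the claim is trivial. Otherwise, play $a(\widehat g(x))$ when $|x|<s$, and $a(x)$ when $|x|\ge s$.

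There are at most $(M+1)^{s-1}$ vectors of the first kind. By \eqref{eq:plugin} and the variance bounds of Lemma~\ref{lem:GT}, each contributes at most $\E|\widehat g(x)-S_x|\le2M\sqrt{sn}$ more to $\cL$ than it does for the natural oracle. The total is at most $2n^{3/4}\sqrt{\log n}$.

For the zero-one loss, the first inequality in \eqref{eq:plugin} gives $\ell(a(x),\theta)\le\sqrt2\,\|x-\theta\|_2$. The vectors of the second kind thus contribute at most
\[
\sqrt{2/s}\,\sum_i\E\big[\|N_i-\theta_i\|_2\sqrt{|N_i|}\big]\le n\sqrt{2/s}.
\]
Dividing by $n$ proves the upper bound.

\paragraph{Lower bound.}
Let $s=\max\{14,\lceil24\log n/\log M\rceil\}$ and $K=\lfloor n/(3s)\rfloor$. Since $M\ge\log^2n$, we have $s/(M-2)\le M^{-1/3}$ for large $n$. A uniformly random $s$-subset of $\{3,\dots,M\}$ then meets a given $s$-subset in at least $s/4$ points with probability at most
\[
2^sM^{-s/12}\le M^{-s/24}\le1/n.
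\]
A greedy choice gives $s$-subsets $A_1,\dots,A_K$ whose pairwise intersections have fewer than $s/4$ elements.

Put $T=(n/K-s)/2\in[s,3s]$ and $\tau=\sqrt T/4$. For signs $\epsilon_1,\dots,\epsilon_K$, let
\[
\theta_i=(T+\epsilon_i\tau)e_1+(T-\epsilon_i\tau)e_2+\sum_{m\in A_i}e_m .
\]
Then $\sum_i|\theta_i|=n$. Flipping one sign changes the law of the data by a KL divergence of at most $8\tau^2/T=1/2$. The argument for \eqref{eq:assouad}, with $d=e_1-e_2$, shows that every rule has $\cL\ge K\tau/2$ for some choice of signs.

The number of classes in $A_i$ that are observed with symbol $i$ is binomial with parameters $s$ and $1-1/e$. By Chebyshev's inequality, it is at least $s/4$ except with probability $1/8$. In that case the observed classes identify $A_i$, and a separable rule that knows the signs can guess correctly. Otherwise the rule guesses class $1$, at a cost of at most $2\tau$. It therefore has $\cL\le K\tau/4$. The regret is at least $K\tau/(4n)\asymp s^{-1/2}$, as claimed. \qed

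\appendix

\section{Fixed sample sizes}\label{app:fixed}

We complete the proof of Theorem~\ref{thm:main}. Let $\delta=(\log n)/\sqrt n$ and $n_\pm=(1\pm\delta)n$. In either fixed-size model, the learner extracts a Poisson sample of mean $n_-$ by random subsampling. It then applies the rule of Section~\ref{sec:classifier} with $n_-$ in place of $n$. The extraction fails with probability $O(1/n)$, in which case the learner acts arbitrarily. By the Poisson case, its risk is at most $r^{\PI}_{n_-}+Cn^{-1/(M+1)}$.

Conversely, a Poisson sample of mean $n_+$ can simulate the fixed-size data, except with probability $O(1/n)$. So the fixed-size PI oracle has risk at least $r^{\PI}_{n_+}-O(1/n)$. It remains to show that
\begin{equation}\label{eq:stable}
r^{\PI}_{n_-}\le r^{\PI}_{n_+}+Cn^{-1/(M+1)}.
\end{equation}

Let $\theta_i=n_+P(i,\cdot)$, and let $a^\circ$ be the separable rule of Section~\ref{sec:outline} for the sample size $n_+$. By Propositions~\ref{prop:upper} and~\ref{prop:oracle}, its risk at that sample size is at most $r^{\PI}_{n_+}+Cn^{-1/(M+1)}$. We show that it does almost as well at sample size $n_-$. Put $F_i(x)=\ell(a(y^\circ(x)),\theta_i)$. For every $x$,
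\[
F_i(x)\le Cn^\gamma\sqrt{|x|}+|x-\theta_i| .
\]
On low cells this follows from $F_i(x)\le|\theta_i|\le|x|+|x-\theta_i|$ and $|x|\le Cn^{2\gamma}$. Elsewhere it follows from \eqref{eq:plugin}, since $|y^\circ(x)-x|$ is at most $C\lambda_ju_j$ at level $j$ and is zero on high cells.

Let $\E_\pm$ denote expectation at sample size $n_\pm$. Since $\delta^2|\theta_i|\le2\log^2n$, we get $\E_\pm F_i(N_i)^2\le Cn^{2\gamma}|\theta_i|$. The squared Hellinger distance between the two laws of $N_i$ is at most $C\delta^2|\theta_i|$. By Cauchy--Schwarz,
\[
|\E_-F_i(N_i)-\E_+F_i(N_i)|\le Cn^\gamma\delta\,|\theta_i|.
\]
Sum over $i$ and divide by $n_+$. The risk of $a^\circ$ changes by at most $Cn^\gamma\delta=o(n^{-1/3})$. Since $a^\circ$ is PI, this proves \eqref{eq:stable}. \qed

\end{document}
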